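\documentclass[10pt,journal,compsoc,onecolumn]{IEEEtran}
\usepackage[nocompress]{cite}
\usepackage{amsmath,amssymb,bm,algorithm,algorithmic}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Fb}{\bar F}

\begin{document}

\title{Exact distribution function of one-dimensional discrete-time quantum walks with general coin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\IEEEtitleabstractindextext{%
\begin{abstract}
The coin of a quantum walk (QW) decides how far the walker travels and which side it prefers. We express the distribution function of the QW on a line, for every coin, initial coin state and time $t$, through the square of a single polynomial. The formula shows that both kinds of control are monotone at every finite time. The rotation parameter orders the distance from the origin stochastically, and one phase parameter orders the position stochastically. We then determine, with exact leading constants, how fast the rescaled walk approaches its limit law. The L\'evy distance is of order $(\ln t/t)^{2/3}$, which closes a gap left open by Hinrichs and Mittenb\"uhler. The Wasserstein distance is $2\ln t/(3\pi^2t)+O(1/t)$ for every coin without zero entries and every initial coin state. We also find the constant in the known $t^{-1/3}$ law for the Kolmogorov distance.
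\end{abstract}

\begin{IEEEkeywords}
Quantum walk, General coin, Stochastic order, Zernike polynomial, Rate of convergence.
\end{IEEEkeywords}}

\maketitle
\IEEEdisplaynontitleabstractindextext

\section{Introduction}

\IEEEPARstart{Q}{uantum} devices are programmed by choosing the parameters of a few unitary operations. To use such a device, one has to know how the measured statistics respond when a parameter is changed. Interference makes this difficult, because individual probabilities oscillate as functions of the parameters. In this article, we study the question for the quantum walk (QW). The QW was introduced by Aharonov et al. \cite{Aharonov}, and it underlies fast algorithms \cite{Ambainis} and models of universal computation \cite{Childs}.

The simplest QW moves on the integer line in discrete time. Its general coin has a rotation parameter $\theta$ and two phase parameters $\phi_1,\phi_2$ \cite{Tregenna}. Jayakody, Meena and Pradhan \cite{Jayakody} examined the role of each parameter for one unbiased initial coin state. They reported that $\phi_2$ has no effect. From numerical plots, they concluded that the distribution contracts as $\theta$ grows from $0^\circ$ to $90^\circ$, and that $\phi_1$ produces an asymmetry which is largest at $90^\circ$. A related study of the three parameters is found in \cite{Chandrashekar}.

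Much is known rigorously about this walk. The amplitudes at a single site are given by Jacobi polynomials \cite{ABNVW,Konno}. The distribution is the sum of an even part that depends only on $\theta$ and an odd part that is linear in two further parameters \cite{Konno,Fuss}. Walks with equal distributions are studied in \cite{Hantzko}. Konno \cite{Konno} found the limit law of $X_t/t$, where $X_t$ is the position after $t$ steps. Sunada and Tate \cite{Sunada} obtained the local asymptotics, and Kuyanov et al. \cite{Kuyanov} recently made them uniform in the position. Near the two fronts of the walk these involve the Airy function. They lead to the almost sure laws of Chen and Jiang \cite{Chen} on the scale $t^{1/3}(\ln t)^{2/3}$, and to an Airy staircase in the cumulative probability, described for continuous-time walks in \cite{Bhandari}. The best global error bounds known to us are those of Hinrichs and Mittenb\"uhler \cite{Hinrichs}. They proved that the Kolmogorov distance to Konno's law lies between two unspecified multiples of $t^{-1/3}$. For the L\'evy distance they obtained a lower bound of order $t^{-2/3-\varepsilon}$ and an upper bound of order $t^{-1/3}$, and left the true rate open.

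Our approach is to differentiate the probabilities with respect to the coin. The derivative telescopes in the position, so the oscillating probabilities can be summed exactly. This gives the following results, which to our knowledge are new.
\begin{itemize}
\item We write the distribution function at every time in terms of one squared polynomial (Result~\ref{res:cdf}).
\item We prove that increasing $\theta$ strictly lowers the probability of leaving every symmetric window, for every $t\ge2$ and every initial coin state (Result~\ref{res:theta}).
\item We prove that $\phi_1$ moves all tail probabilities in the same direction, and we find the exact range over which each can be tuned (Result~\ref{res:phi}).
\item We find the rates and leading constants of convergence to Konno's law in the Kolmogorov, L\'evy and Wasserstein distances. The last constant depends on neither the coin nor the initial state (Result~\ref{res:rates}).
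\end{itemize}
Section~2 defines the walk and the three distances. Section~3 puts the evolution in matrix form and derives the polynomial identities that we need. Section~4 contains the results and an algorithm, and Section~5 lists open problems. The asymptotic estimates are proved in the Supplementary Information (SI) that follows the references.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|}
\hline
Symbols & Description\\ \hline
$c$, $s$ & $\cos\theta$, $\sin\theta$\\ \hline
$x$ & site: an integer with the parity of $t$\\ \hline
$a$ & threshold: an integer with the parity of $t-1$\\ \hline
$X_t$, $P(x,t)$ & position at time $t$ and its distribution\\ \hline
$b_0,b_1$ and $\lambda,\mu$ & bias parameters, Eq.~(\ref{bias})\\ \hline
$\tau_x(r)$, $u_a(r)$ & polynomials of Eq.~(\ref{poly})\\ \hline
$V$, $f$ & Konno's limit and its density\\ \hline
$\Fb_t(v)$, $\Fb(v)$ & $\Pr(X_t>tv)$, $\Pr(V>v)$\\ \hline
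$\kappa$ & $(cs^2/2)^{1/3}$\\ \hline
\end{tabular}
\caption{Notation used in the article.}
\end{table}

\section{Mathematical Framework of QWs}

\subsection{Coin, shift and initial state}
The walker has coin states $|{\bf H}\rangle,|{\bf T}\rangle$ and a position on the integer line. One step applies the coin
\begin{equation}\label{coin}
{\bf C}=\begin{pmatrix} c & e^{i\phi_1}s\\ e^{i\phi_2}s & -e^{i(\phi_1+\phi_2)}c\end{pmatrix},
\qquad c=\cos\theta,\quad s=\sin\theta,
\end{equation}
and then moves the $|{\bf H}\rangle$ component one unit to the right and the $|{\bf T}\rangle$ component one unit to the left. With $\theta\in[0,\pi/2]$ and arbitrary real phases, Eq.~(\ref{coin}) gives every unitary coin up to an overall phase. The endpoints are trivial: $|X_t|=t$ for $\theta=0$, and $|X_t|\le1$ for $\theta=\pi/2$. Hence we assume $0<\theta<\pi/2$ and $t\geq1$.

The initial state is $(\alpha|{\bf H}\rangle+\beta|{\bf T}\rangle)\otimes|0\rangle$ with $|\alpha|^2+|\beta|^2=1$. We define
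\begin{equation}\label{bias}
b_0=|\alpha|^2-|\beta|^2,\quad b_1=2\,\mathrm{Re}(\alpha^*\beta e^{i\phi_1}),\quad
\lambda=b_0+\frac{s}{c}\,b_1,\quad \mu=\frac s2\,(cb_1-sb_0).
\end{equation}
As the initial state varies, $(b_0,b_1)$ fills the closed unit disc. The pair $(c\lambda,2\mu/s)$ is a rotation of $(b_0,b_1)$, and in particular $|\lambda|c\le1$.

At time $t$ the walker can occupy only integers $x$ with the parity of $t$, which we call \emph{sites}. We call the integers $a$ between them \emph{thresholds}.

\subsection{Limit law and distances}
Konno's theorem \cite{Konno} states, in our convention, that $X_t/t$ converges in distribution to a variable $V$ with density
\begin{equation}\label{konno}
f(v)=(1+\lambda v)f_0(v),\qquad f_0(v)=\frac{s}{\pi(1-v^2)\sqrt{c^2-v^2}},\qquad |v|<c.
\end{equation}
Let $\Fb_t(v)=\Pr(X_t>tv)$, $\Fb(v)=\Pr(V>v)$ and $E_t=\Fb_t-\Fb$. The Kolmogorov, Wasserstein and L\'evy distances between $X_t/t$ and $V$ are
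\begin{gather}
d_K=\sup_v|E_t(v)|,\qquad d_W=\int_{\mathbb R}|E_t(v)|\,dv,\nonumber\\
d_L=\inf\{\varepsilon>0:\ \Fb(v+\varepsilon)-\varepsilon\le\Fb_t(v)\le\Fb(v-\varepsilon)+\varepsilon\ \text{ for all } v\}.\label{levy}
\end{gather}

\section{Matrix representations}

\subsection{Transition matrix in momentum space}
We use the Chebyshev form of the evolution, as in \cite{Fuss}. Under $\hat\psi(k)=\sum_x\psi(x)e^{ixk}$, the shift becomes ${\bf S}(k)=\diag(e^{ik},e^{-ik})$. Put ${\bf D}=\diag(1,e^{i\phi_1})$ and $\eta=(\phi_1+\phi_2+\pi)/2$. Direct multiplication gives
\begin{equation}\nonumber
{\bf S}(k){\bf C}=e^{i\eta}\,{\bf D}^{-1}{\bf W}(k-\eta){\bf D},\qquad
{\bf W}(k)=\begin{pmatrix} ce^{ik}& se^{ik}\\ -se^{-ik}& ce^{-ik}\end{pmatrix}.
\end{equation}
The factors $e^{i\eta}$ and ${\bf D}^{-1}$, and the translation of $k$, multiply each amplitude by a phase. So the probabilities are those of the walk ${\bf W}$ started from $(\alpha,\beta e^{i\phi_1})$. This recovers the known fact that $\phi_2$ is inert.

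The matrix ${\bf W}$ has determinant $1$ and trace $2c\cos k$. By the Cayley--Hamilton theorem,
\begin{equation}\label{power}
{\bf W}^t=\mathsf T_t(c\cos k)\,{\bf I}+\mathsf U_{t-1}(c\cos k)\,({\bf W}-c\cos k\,{\bf I}),
\end{equation}
where $\mathsf T_t$ and $\mathsf U_{t-1}=\mathsf T_t'/t$ are the Chebyshev polynomials. For fixed $t$, we define real polynomials in a variable $r$ by
\begin{equation}\label{poly}
\mathsf T_t(r\cos k)=\sum_x\tau_x(r)e^{ixk},\qquad
\mathsf U_{t-1}(r\cos k)=\sum_a u_a(r)e^{iak}.
\end{equation}
Both families are even in the index, and they vanish for $|x|>t$ and $|a|>t-1$. Since $\mathsf U_{t-1}(\cos k)=\sin tk/\sin k$, we have $u_a(1)=1$ for every threshold with $|a|\le t-1$. Thus none of these $u_a$ is identically zero. In optics, $u_a$ is known as the Zernike radial polynomial $R_{t-1}^{|a|}$ \cite{Janssen}.

\subsection{Relations between the matrix elements}
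We need two ladder relations of a kind that is classical for Jacobi polynomials, and we derive them for completeness. Write $v=x/t$, $\tau=\tau_x$ and $u_\pm=u_{x\pm1}$, and let a prime on these denote $d/dr$. Differentiating the first series in Eq.~(\ref{poly}) with respect to $k$ and to $r$ gives
\begin{equation}\label{ladder1}
v\tau=\frac r2(u_--u_+),\qquad \tau'=\frac t2(u_-+u_+).
\end{equation}
Equivalently, $tu_\pm=\tau'\mp x\tau/r$.

Next, regard $(r,k)$ as polar coordinates and put $\xi=r\cos k$. The Laplacian of $\mathsf T_t(\xi)$ is $\mathsf T_t''(\xi)$, and $(r\partial_r)^2\mathsf T_t=\xi^2\mathsf T_t''+\xi\mathsf T_t'$. Therefore Chebyshev's equation $(1-\xi^2)\mathsf T_t''-\xi\mathsf T_t'+t^2\mathsf T_t=0$ reads, for each Fourier coefficient,
\begin{equation}\nonumber
(1-r^2)\Bigl(\tau''+\frac{\tau'}r-\frac{x^2}{r^2}\tau\Bigr)=(x^2-t^2)\tau.
\end{equation}
The expression in the large brackets equals $\bigl(\frac{d}{dr}\pm\frac{x\pm1}{r}\bigr)\bigl(\tau'\mp\frac xr\tau\bigr)$. Hence
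\begin{equation}\label{ladder2}
(1-r^2)\Bigl(u_\pm'\pm\frac{x\pm1}{r}\,u_\pm\Bigr)=-t(1-v^2)\tau.
\end{equation}

\section{Results and Discussion}
We first compute the distribution function for an arbitrary initial coin state. We then read off the impact of the rotation and phase parameters at finite times, and finally turn to long times.

\subsection{Distribution function of the quantum walker}

\begin{result}\label{res:cdf}
For every $t\ge1$, every initial coin state and every threshold $a$,
\begin{equation}\label{cdf}
\Pr(X_t>a)=\frac{1-\sgn a}{2}+\int_0^{c}\Bigl(\frac ar+\lambda tr\Bigr)u_a(r)^2\,dr+\mu\,u_a(c)^2 .
\end{equation}
\end{result}
Here $\sgn0=0$, and $\lambda$ is held fixed in the integral. The integrand is a polynomial, because $u_a(0)=0$ for $a\neq0$.

\begin{IEEEproof}
By Eqs.~(\ref{power})--(\ref{ladder1}), the two amplitudes at $x$ are, up to phases,
\begin{equation}\nonumber
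\alpha(1+v)\tau+\beta e^{i\phi_1}su_-,\qquad -\alpha su_++\beta e^{i\phi_1}(1-v)\tau,
\end{equation}
with all polynomials evaluated at $r=c$. Define the polynomial
\begin{equation}\label{even}
e_x(r)=(1+v^2)\tau^2+\tfrac12(1-r^2)(u_-^2+u_+^2).
\end{equation}
Adding the squared moduli of the amplitudes, we get
\begin{equation}\nonumber
P(x,t)=e_x(c)+b_0\Bigl[2v\tau^2-\frac{s^2}2(u_-^2-u_+^2)\Bigr]+b_1s\bigl[\tau(u_--u_+)+v\tau(u_-+u_+)\bigr].
\end{equation}
By Eq.~(\ref{ladder1}), the last bracket equals $2v\tau^2/c+c(u_-^2-u_+^2)/2$. Thus
\begin{equation}\label{pmf}
P(x,t)=e_x(c)+2\lambda v\tau^2+\mu(u_-^2-u_+^2),
\end{equation}
which is a form of the even--odd decomposition of \cite{Konno,Fuss}.

Now we differentiate $e_x$ and $2v\tau^2$ with respect to $r$. Using Eq.~(\ref{ladder1}) for $\tau'$ and Eq.~(\ref{ladder2}) for $u_\pm'$,
\begin{equation}\nonumber
\begin{split}
e_x'={}&t(1+v^2)\tau(u_-+u_+)-r(u_-^2+u_+^2)-t(1-v^2)\tau(u_-+u_+)\\
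&+\frac{1-r^2}{r}\bigl[(x-1)u_-^2-(x+1)u_+^2\bigr].
\end{split}
\end{equation}
The two terms containing $\tau$ add up to $2xv\tau(u_-+u_+)=xr(u_-^2-u_+^2)$. So the first line equals $r[(x-1)u_-^2-(x+1)u_+^2]$. This gives the first identity below, and the product of the two relations in Eq.~(\ref{ladder1}) gives the second:
\begin{equation}\label{telescope}
e_x'=\frac{(x-1)u_{x-1}^2-(x+1)u_{x+1}^2}{r},\qquad
(2v\tau^2)'=tr\,(u_{x-1}^2-u_{x+1}^2).
\end{equation}
Summing over the sites $x>a$, the right-hand sides telescope to $au_a^2/r$ and $tru_a^2$. The last term of Eq.~(\ref{pmf}) telescopes to $\mu u_a(c)^2$.

It remains to find the values at $r=0$. There, both series in Eq.~(\ref{poly}) are constant in $k$, so $v\tau^2=0$. Moreover, $e_x(0)$ is the unit mass at $0$ for even $t$, and has mass $1/2$ at each of $\pm1$ for odd $t$. In both cases $\sum_{x>a}e_x(0)=(1-\sgn a)/2$. Integration from $0$ to $c$ gives Eq.~(\ref{cdf}).
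\end{IEEEproof}

For instance, take $t=4$ and $a=1$, so that $u_1=3r^3-2r$. For the symmetric Hadamard walk ($c^2=1/2$, $\lambda=\mu=0$), Eq.~(\ref{cdf}) gives $[(3c^2-2)^3+8]/18=7/16$. This agrees with the familiar values $P(2,4)=6/16$ and $P(4,4)=1/16$. The even part of Eq.~(\ref{cdf}) is a polynomial counterpart of the classical Bessel identity $2n\int_0^zJ_n(y)^2dy/y=J_n(z)^2+2\sum_{m>n}J_m(z)^2$ for $n\ge1$ \cite[\S10.22]{DLMF}.

\subsection{Impact of the rotation parameter}

\begin{result}\label{res:theta}
Let $t\ge2$, and let $a$ be a threshold with $0<a<t$. For all phases and all initial coin states,
\begin{equation}\label{escape}
\Pr(|X_t|>a)=2a\int_0^{\cos\theta}\frac{u_a(r)^2}{r}\,dr.
\end{equation}
This probability decreases strictly from $1$ to $0$ as $\theta$ goes from $0$ to $\pi/2$. Consequently, $\mathbb E\,g(|X_t|)$ is nonincreasing in $\theta$ for every nondecreasing function $g$.
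\end{result}

\begin{IEEEproof}
We have $\Pr(|X_t|>a)=\Pr(X_t>a)+1-\Pr(X_t>-a)$. Since $u_{-a}=u_a$, the terms with $\lambda$ and $\mu$ in Eq.~(\ref{cdf}) cancel, which leaves Eq.~(\ref{escape}). The integrand is positive except at finitely many points. The end values follow from the two trivial walks by continuity in $\theta$. Finally, summation by parts writes $\mathbb E\,g(|X_t|)$ as a constant plus $\sum_{a>0}[g(a+1)-g(a-1)]\Pr(|X_t|>a)$.
\end{IEEEproof}

In other words, $|X_t|$ decreases with $\theta$ in the usual stochastic order. The stronger likelihood-ratio order does not hold. Indeed, Eq.~(\ref{escape}) gives
\begin{equation}\nonumber
\frac{\Pr(|X_4|=2)}{\Pr(X_4=0)}=\frac{2c^2(2-c^2)}{1-3c^2+3c^4},
\end{equation}
and the right-hand side takes the values $0,6,2$ at $c^2=0,\frac12,1$.

Thus \emph{the contraction observed in \cite{Jayakody} is exact, and interference never reverses it. For any window $[-a,a]$ with $0<a<t$, each prescribed probability of lying outside it is realized by exactly one value of $\theta$.}

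\subsection{Impact of the phase parameters}
Write $I_a=\int_0^cr\,u_a(r)^2dr$. This number is positive for $|a|<t$.

\begin{result}\label{res:phi}
Fix $t\ge1$, $\theta$ and a threshold $a$ with $|a|<t$.
\begin{enumerate}
\item[(i)] For a fixed initial coin state, $\Pr(X_t>a)$ depends on the phases only through $b_1$. It is an affine function of $b_1$ with the positive slope $t(s/c)I_a+sc\,u_a(c)^2/2$.
\item[(ii)] As the phases and the initial coin state vary, $\Pr(X_t>a)$ fills the closed interval centred at its value for $\lambda=\mu=0$ whose half-width is $\bigl[t^2I_a^2/c^2+s^2u_a(c)^4/4\bigr]^{1/2}$.
\item[(iii)] The distribution at any one time $t\ge3$ determines $\theta$, $b_0$ and $b_1$.
\end{enumerate}
\end{result}

\begin{IEEEproof}
Part (i) follows by inserting Eq.~(\ref{bias}) into Eq.~(\ref{cdf}). For (ii), the bias $\lambda tI_a+\mu u_a(c)^2$ is the scalar product of $(tI_a/c,\ su_a(c)^2/2)$ with $(c\lambda,2\mu/s)$, and the latter vector fills the unit disc.

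For (iii), Result~\ref{res:theta} determines $\theta$. By Eqs.~(\ref{ladder1}) and (\ref{pmf}), the odd part of $P(x,t)$ is $2v\tau[\lambda\tau+2\mu\tau'/(ct)]$. The two leading coefficients of $\mathsf T_t$ give $\tau_t=r^t/2$ and $\tau_{t-2}=-tr^{t-2}(1-r^2)/2$. At $r=c$ these are nonzero, and their logarithmic derivatives $t/c$ and $(t-2)/c-2c/s^2$ differ. Hence the odd part at $x=t$ and $x=t-2>0$ determines $(\lambda,\mu)$, and so $(b_0,b_1)$.
\end{IEEEproof}

The state used in \cite{Jayakody} is $(\alpha,\beta)=(1,-i)/\sqrt2$, for which $b_0=0$ and $b_1=\sin\phi_1$. The distribution is symmetric at $\phi_1=0$, so by (i) its mean is positive for every $\phi_1\in(0,\pi)$. More precisely, \emph{at every time, all the tail probabilities with $|a|<t$ increase strictly as $\phi_1$ goes from $0^\circ$ to $90^\circ$, and decrease strictly from $90^\circ$ to $180^\circ$.} For any state with $\alpha\beta\ne0$, the single choice $\phi_1=-\arg(\alpha^*\beta)$ maximizes them simultaneously for all $a$, $t$ and $\theta$.

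\subsection{Impact of the coin on the approach to the limit law}
At long times one usually replaces the walk by the law in Eq.~(\ref{konno}). Result~\ref{res:cdf} lets us find the error of this replacement. With $\Ai$ the Airy function, define
\begin{equation}\label{Ddef}
\mathcal D(y)=\Ai'(y)^2-y\Ai(y)^2-\frac{\sqrt{\max(-y,0)}}{\pi},\qquad K=\max_{y\in\mathbb R}|\mathcal D(y)|.
\end{equation}
The function $\mathcal D$ is continuous and tends to zero at $\pm\infty$ (SI section S1). So $K$ is a finite absolute constant, and $K\ge\Ai'(0)^2>0$.

\begin{result}\label{res:rates}
Fix a coin with $0<\theta<\pi/2$ and any initial coin state. As $t\to\infty$,
\begin{align}
d_K&=K\,(1+|\lambda|c)\Bigl(\frac{2}{cs^2\,t}\Bigr)^{1/3}+O(t^{-2/3}),\label{dK}\\
d_L&=(1+o(1))\Bigl(\frac{cs^2}{32}\Bigr)^{1/3}\Bigl(\frac{\ln t}{t}\Bigr)^{2/3},\label{dL}\\
d_W&=\frac{2}{3\pi^2}\,\frac{\ln t}{t}+O\Bigl(\frac1t\Bigr).\label{dW}
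\end{align}
The same formulas hold for every finite mixture of initial states, each localized at one position, with $\lambda$ replaced by its average over the mixture.
\end{result}

The proof is given in SI sections S1--S4. Its main step is to show from Eq.~(\ref{cdf}) that, near the front $v=c$, the error $E_t$ is a rescaled copy of $\mathcal D$ with height $(1+\lambda c)/(\kappa t^{1/3})$ and width $\kappa t^{-2/3}$, where $\kappa=(cs^2/2)^{1/3}$.

The three distances measure different features of this profile. The Kolmogorov distance measures its height. The L\'evy distance is decided by the small probability that runs ahead of the front. The Wasserstein distance measures the area, which acquires a logarithm because $\mathcal D$ decays only like $1/|y|$ behind the front. In the area, $\kappa$ cancels between height and width, and the weights $1\pm\lambda c$ of the two fronts add up to $2$.

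The coins and mixtures in Result~\ref{res:rates} are those of the Kolmogorov theorem in \cite{Hinrichs}. Eq.~(\ref{dK}) supplies the constant in that theorem, and Eq.~(\ref{dL}) settles the L\'evy rate for the same class. Eq.~(\ref{dW}) says that \emph{under an optimal coupling, the mean distance between $X_t$ and $tV$ is $\frac{2}{3\pi^2}\ln t+O(1)$ lattice units, whatever the nontrivial coin and the initial state.}

\subsection{Algorithm for the probability distribution}
The algorithm of \cite{Jayakody} updates every position at every step, which takes $O(t^2)$ operations. The ladder relations avoid the intermediate times. We subtract the two instances of Eq.~(\ref{ladder2}) that contain $u_a'$ and set $r=c$. This gives
\begin{equation}\label{rec}
\bigl(t^2-(a-1)^2\bigr)\tau_{a-1}=\bigl(t^2-(a+1)^2\bigr)\tau_{a+1}-\frac{2ats^2}{c}\,u_a.
\end{equation}
Algorithm~\ref{algo} starts from $\tau_t=c^t/2$ and $u_{t+1}=0$, alternates Eqs.~(\ref{ladder1}) and (\ref{rec}), and evaluates Eq.~(\ref{pmf}). It takes $O(t)$ operations in exact arithmetic. We make no claim about rounding errors. Equal-time recurrences of this type are known for Feynman checkers \cite{Skopenkov}, and the algorithm only adapts them to the general coin.

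\begin{algorithm}[h]
\caption{Distribution($t,\theta,\phi_1,\alpha,\beta$)}\label{algo}
\begin{algorithmic}
\STATE compute $c,s,\lambda,\mu$ from Eqs.~(\ref{coin}) and (\ref{bias})
\STATE $\tau\leftarrow c^t/2$, \ $u_+\leftarrow0$
\FOR{$x=t,\,t-2,\dots$ while $x\ge0$}
\STATE $v\leftarrow x/t$, \ $u_-\leftarrow u_++2v\tau/c$
\STATE $P(\pm x,t)\leftarrow(1+v^2)\tau^2+s^2(u_-^2+u_+^2)/2\pm\bigl[2\lambda v\tau^2+\mu(u_-^2-u_+^2)\bigr]$
\IF{$x\ge2$}
\STATE $\tau\leftarrow\bigl[(t^2-x^2)\tau-2(x-1)ts^2u_-/c\bigr]/\bigl[t^2-(x-2)^2\bigr]$, \ $u_+\leftarrow u_-$
\ENDIF
\ENDFOR
\RETURN $P$
\end{algorithmic}
\end{algorithm}

\section{Conclusion}
We have summed the probabilities of the QW with general coin exactly, by differentiating them with respect to the coin. \emph{At every finite time, the rotation parameter orders the distance of the walker from the origin, and one phase parameter orders its position.} This proves the trends observed in \cite{Jayakody} in the form of stochastic orders and extends them to all initial coin states. The same formula yields the exact leading error of Konno's law in three standard distances.

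Natural next questions are (1) whether the stochastic orders persist for split-step walks or in higher dimensions, (2) how Result~\ref{res:rates} changes when $\theta$ approaches $0$ or $\pi/2$ as $t$ grows, and (3) whether Eq.~(\ref{dW}) has a counterpart for the more general translation-invariant dynamics of \cite{Hinrichs}, which our proofs do not cover.

\clearpage
\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}
\def\thesectiondis{S\arabic{section}}
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\Large Supplementary Information}\end{center}

We prove Result~\ref{res:rates}. Throughout, the coin and the initial state are fixed. Implied constants may depend on them, but not on $t$ or on the position.

\section{Airy approximation}
We use the standard expansions of the Airy function \cite[\S9.7]{DLMF}. They give
\begin{equation}\label{airybound}
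\Ai(y)=O\bigl((1+|y|)^{-1/4}\bigr),\qquad \Ai'(y)=O\bigl((1+|y|)^{1/4}\bigr).
\end{equation}
For $y\to+\infty$, put $\xi=\frac23y^{3/2}$ and $\xi_0=\xi-\pi/4$. Then $\Ai(y)\sim e^{-\xi}/(2\sqrt\pi\,y^{1/4})$, and
\begin{equation}\nonumber
\Ai(-y)=\frac{\cos\xi_0+\frac{5}{72\xi}\sin\xi_0+O(\xi^{-2})}{\sqrt\pi\,y^{1/4}},\qquad
\Ai'(-y)=\frac{\sin\xi_0+\frac{7}{72\xi}\cos\xi_0+O(\xi^{-2})}{\sqrt\pi\,y^{-1/4}}.
\end{equation}
Airy's equation gives $\Ai'(y)^2-y\Ai(y)^2=\int_y^\infty\Ai^2$. Hence, as $y\to+\infty$,
\begin{equation}\label{Dasym}
\mathcal D(y)\sim\frac{e^{-\frac43y^{3/2}}}{8\pi y},\qquad
\mathcal D(-y)=-\frac{\cos(\frac43y^{3/2})}{4\pi y}+O(y^{-5/2}).
\end{equation}
In particular, $\mathcal D(y)=O(1/(1+|y|))$, and $\mathcal D$ has a bounded primitive on $\mathbb R$.

Next we write $\tau_x$ and $u_a$ as oscillatory integrals, as in \cite{Sunada,Kuyanov}. For $0\le r<1$, let $\omega=\arccos(r\cos k)$, so that $\mathsf T_t=\cos t\omega$ and $\mathsf U_{t-1}=\sin t\omega/\sin\omega$. The substitution $k\to k+\pi$ sends $\omega$ to $\pi-\omega$. By the parity of $x$ and $a$, the terms with $e^{\pm it\omega}$ therefore contribute equally to the Fourier coefficients. Putting $k=\pi/2+p$ and $h_r(p)=\arcsin(r\sin p)$, we get
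\begin{equation}\label{integrals}
\tau_x(r)=\frac{i^{t-x}}{2\pi}\int_{-\pi}^{\pi}e^{i(th_r(p)-xp)}dp,\qquad
u_a(r)=\frac{i^{t-a-1}}{2\pi}\int_{-\pi}^{\pi}\frac{e^{i(th_r(p)-ap)}}{\sqrt{1-r^2\sin^2p}}\,dp.
\end{equation}
The powers of $i$ are $\pm1$, and the integrands are periodic. Also $|h_r'(p)|\le r$, and for $r>0$ the equality $h_r'(p)=r$ holds only at $p=0$.

For a fixed coin, Airy approximations of $u_a$ are known \cite{Sunada,Kuyanov}. Since Eq.~(\ref{cdf}) integrates over the coin, we need one that is also uniform in $r$.

\begin{lemma}\label{lem:airy}
There are real-analytic functions $\zeta(r,v)$ and $G(r,v)$ near $(c,c)$, with $\zeta(v,v)=0$ and with $\partial_v\zeta=-\partial_r\zeta=G=1/\kappa$ at $(c,c)$, such that
\begin{equation}\nonumber
i^{a+1-t}u_a(r)=t^{-1/3}G(r,v)\Ai\bigl(t^{2/3}\zeta(r,v)\bigr)+O(t^{-3/2}),\qquad v=a/t,
\end{equation}
uniformly for $(r,v)$ in a neighbourhood of $(c,c)$.
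\end{lemma}

\begin{IEEEproof}
The exponent in Eq.~(\ref{integrals}) is $-it\Phi$, where
\begin{equation}\nonumber
\Phi(p)=vp-h_r(p)=(v-r)p+\tfrac16r(1-r^2)p^3+O(p^5).
\end{equation}
We use the cubic normal form \cite{CFU,Levinson}. It states that if a real-analytic family has $\Phi'=\Phi''=0<\Phi'''$ at a base point, then nearby $\Phi=q^3/3+\zeta q+\zeta_0$. Here $q$ is analytic in $p$ and the parameters, $\partial_pq>0$, the coefficients $\zeta,\zeta_0$ are analytic in the parameters, and $q=\zeta=0$ at the base point. Our base point is $p=0$, $r=v=c$.

For $r>v$, the odd function $\Phi$ has two critical points near $0$ with opposite critical values. In the normal form these values add up to $2\zeta_0$. So $\zeta_0=0$ on an open set, and hence identically. Now $\tilde q(p)=-q(-p)$ satisfies the same cubic equation as $q$, which gives $(q-\tilde q)(q^2+q\tilde q+\tilde q^2+3\zeta)=0$. The second factor is not identically zero, so $q$ is odd in $p$. Comparing Taylor coefficients gives $\zeta\,\partial_pq(0)=v-r$, and $\partial_pq(0)=\kappa$ at $(c,c)$. This proves the claims about $\zeta$.

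The amplitude $A(q)=(1-r^2\sin^2p)^{-1/2}\partial_qp$ is even and analytic. Dividing in the variable $q^2$, we write
\begin{equation}\nonumber
A=G+(q^2+\zeta)A_1,\qquad \partial_qA_1=G_1q+(q^2+\zeta)A_2,
\end{equation}
with $A_1,A_2$ analytic and $G,G_1$ independent of $q$. At $(c,c)$ we have $G=A(0)=1/\kappa$.

Insert a smooth cutoff that equals $1$ near $q=0$. For $(r,v)$ close to $(c,c)$, the phase has no critical point outside that region. So inserting, differentiating or removing the cutoff produces errors smaller than any power of $1/t$. Since $q^2+\zeta=\partial_q\Phi$, each factor $q^2+\zeta$ gains $1/t$ on integration by parts. Two such integrations give
\begin{equation}\nonumber
t^{-1/3}G\Ai(t^{2/3}\zeta)+O\bigl(t^{-5/3}|\Ai'(t^{2/3}\zeta)|\bigr)+O(t^{-2}).
\end{equation}
By Eq.~(\ref{airybound}), the error is $O(t^{-3/2})$.
\end{IEEEproof}

\section{Distribution function near the fronts}
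Fix $\delta>0$ with $2\delta<\min(c,1-c)$. We take it so small that Lemma~\ref{lem:airy} holds, and $\partial_r\zeta<0<\partial_v\zeta$, on the square $|r-c|,|v-c|\le2\delta$. Put
\begin{equation}\nonumber
z(v)=\zeta(c,v)=\frac{v-c}{\kappa}+O\bigl((v-c)^2\bigr),\qquad
\rho_t(v)=t^{-2/3}\bigl(1+t^{2/3}|v-c|\bigr)^{-1/2}.
\end{equation}
In this range $|z(v)|$ is comparable to $|v-c|$, and $1/t=O(\rho_t(v))$. Moreover, $\rho_t$ changes by a bounded factor when $v$ moves by $O(1/t)$.

\begin{lemma}\label{lem:front}
Uniformly for real $v$ with $|v-c|\le\delta$ and thresholds $a=tv+O(1)$,
\begin{equation}\label{front}
\Pr(X_t>a)-\Fb(v)=\frac{1+\lambda c}{\kappa\,t^{1/3}}\,\mathcal D\bigl(t^{2/3}z(v)\bigr)+O(\rho_t(v)).
\end{equation}
In particular, $E_t(v)$ has this expansion.
\end{lemma}

\begin{IEEEproof}
We split the integral in Eq.~(\ref{cdf}) at $r=c-2\delta$. For $r\le c-2\delta$ and large $t$, we have $a/t-h_r'(p)\ge\delta/2$. Differentiating Eq.~(\ref{integrals}) in $r$ and integrating by parts repeatedly in $p$ gives $u_a'(r)=O(t^{-2})$. As $u_a(0)=0$, we get $u_a(r)=O(rt^{-2})$. So this range contributes $O(t^{-3})$.

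For $c-2\delta\le r\le c$, Lemma~\ref{lem:airy} and Eq.~(\ref{airybound}) give
\begin{equation}\nonumber
u_a(r)^2=t^{-2/3}G^2\Ai(t^{2/3}\zeta)^2+O\bigl(t^{-2}|\zeta|^{-1/4}\bigr).
\end{equation}
The error contributes $O(1/t)$ to Eq.~(\ref{cdf}). The same lemma gives $\mu u_a(c)^2=O(\rho_t(v))$. Changing the variable from $r$ to $\zeta$, we obtain $\Pr(X_t>a)=\mathcal J_t(a/t)+O(\rho_t(v))$, where
\begin{equation}\nonumber
\mathcal J_t(v)=t^{1/3}\int_{z(v)}^{z_1(v)}m(\zeta,v)\Ai(t^{2/3}\zeta)^2\,d\zeta,\qquad
m=\Bigl(\frac vr+\lambda r\Bigr)\frac{G^2}{|\partial_r\zeta|}.
\end{equation}
The function $m$ is smooth and independent of $t$. The upper limit $z_1(v)=\zeta(c-2\delta,v)$ exceeds a positive constant for $|v-c|\le3\delta/2$, so all boundary terms at $z_1$ are exponentially small. Differentiation and Eq.~(\ref{airybound}) give $\mathcal J_t'(v)=O(t\rho_t(v))$. Hence we may replace $\mathcal J_t(a/t)$ by $\mathcal J_t(v)$.

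By the definition of $\mathcal D$, for $\zeta\ne0$,
\begin{equation}\nonumber
t^{1/3}\Ai(t^{2/3}\zeta)^2=\frac{{\bf 1}_{\zeta<0}}{2\pi\sqrt{|\zeta|}}-t^{-1/3}\frac{d}{d\zeta}\mathcal D(t^{2/3}\zeta).
\end{equation}
The first term contributes to $\mathcal J_t(v)$ a quantity $M(v)$ that does not depend on $t$. We integrate the second term by parts twice, using the bounded primitive of $\mathcal D$. This yields
\begin{equation}\nonumber
\mathcal J_t(v)=M(v)+t^{-1/3}m(z(v),v)\,\mathcal D\bigl(t^{2/3}z(v)\bigr)+O(1/t).
\end{equation}
Letting $t\to\infty$ at fixed $v$, Konno's theorem identifies $M(v)=\Fb(v)$. Finally, $m(z(v),v)=(1+\lambda c)/\kappa+O(|v-c|)$ and $t^{-1/3}|v-c|\,\mathcal D(t^{2/3}z(v))=O(1/t)$. This proves Eq.~(\ref{front}).
\end{IEEEproof}

By Eq.~(\ref{pmf}), the law of $-X_t$ is obtained by replacing $(\lambda,\mu)$ with $(-\lambda,-\mu)$, which corresponds to another initial coin state. So $-E_t(-v)$ has the expansion in Eq.~(\ref{front}) with $1-\lambda c$ in place of $1+\lambda c$.

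\section{Distribution function away from the fronts}

\begin{lemma}\label{lem:bulk}
$E_t(v)=O(1/t)$ uniformly for $\bigl||v|-c\bigr|\ge\delta$.
\end{lemma}

\begin{IEEEproof}
Lemma~\ref{lem:front} and its reflection give the bound at the four points $\pm c\pm\delta$. For $|v|\ge c+\delta$ it follows from the monotonicity of $\Fb_t$. It remains to bound the increments of $E_t$ between the fronts.

Let $v=x/t$ with $|v|\le c-\delta/2$, and put $w=s\tau_x'(c)/t$. By Eq.~(\ref{ladder1}), we can rewrite Eq.~(\ref{pmf}) as
\begin{equation}\nonumber
P(x,t)=\Bigl(1+2\lambda v+\frac{v^2}{c^2}\Bigr)\tau^2+w^2+\mu(u_-^2-u_+^2).
\end{equation}
The phase $h_c(p)-vp$ has exactly two critical points $\pm p(v)$, where $p(v)\in(0,\pi)$. They satisfy
\begin{equation}\nonumber
\cos p(v)=\frac{sv}{c\sqrt{1-v^2}},\qquad h_c''(p(v))=-\frac1{\pi f_0(v)}.
\end{equation}
Let $\Psi(v)=h_c(p(v))-vp(v)$, so that $\Psi'(v)=-p(v)$. The integral for $w$ is that for $\tau$ with the extra factor $is\sin p/\sqrt{1-c^2\sin^2p}$, which equals $\pm i\sqrt{1-v^2/c^2}$ at $\pm p(v)$. The critical points are uniformly nondegenerate, so the stationary phase formula holds with a uniform error $O(t^{-3/2})$ \cite[\S7.7]{Hormander}. It gives $u_\pm^2=O(1/t)$ and
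\begin{equation}\nonumber
\tau^2=\frac{2f_0}{t}\cos^2\Bigl(t\Psi-\frac\pi4\Bigr)+O(t^{-2}),\qquad
w^2=\frac{2f_0}{t}\Bigl(1-\frac{v^2}{c^2}\Bigr)\sin^2\Bigl(t\Psi-\frac\pi4\Bigr)+O(t^{-2}).
\end{equation}
This leads to a local expansion of the kind found in \cite{Sunada},
\begin{equation}\label{local}
P(x,t)=\frac2tf(v)+\frac2tf_0(v)\,v\Bigl(\lambda+\frac{v}{c^2}\Bigr)\sin\bigl(2t\Psi(v)\bigr)+\mu(u_-^2-u_+^2)+O(t^{-2}).
\end{equation}

We show that the oscillating term telescopes. Taylor's formula gives
\begin{equation}\nonumber
\cos\bigl(2t\Psi(v+1/t)\bigr)-\cos\bigl(2t\Psi(v-1/t)\bigr)=2\sin\bigl(2p(v)\bigr)\sin\bigl(2t\Psi(v)\bigr)+O(1/t).
\end{equation}
The function $g(v)=f_0(v)\,v\,(\lambda+v/c^2)/\sin(2p(v))$ is smooth on $(-c,c)$. This includes $v=0$, because $v/\cos p(v)=c\sqrt{1-v^2}/s$. Define
\begin{equation}\nonumber
Q(a)=t^{-1}g(a/t)\cos\bigl(2t\Psi(a/t)\bigr)-\mu u_a(c)^2=O(1/t).
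\end{equation}
Then Eq.~(\ref{local}) becomes
\begin{equation}\nonumber
P(x,t)=\int_{(x-1)/t}^{(x+1)/t}f(v)\,dv+Q(x+1)-Q(x-1)+O(t^{-2}).
\end{equation}
Summing over at most $t$ sites shows that $E_t(a/t)-E_t(a'/t)=O(1/t)$ for any two thresholds in this range. Since $f$ is bounded there, the same holds at all real arguments in $[-c+\delta,c-\delta]$. Together with $E_t(c-\delta)=O(1/t)$, this proves the lemma.
\end{IEEEproof}

\section{Proof of the three convergence laws}

\emph{Kolmogorov distance.} For large $t$, the variable $t^{2/3}z(v)$ with $|v-c|\le\delta$ passes through a point where $|\mathcal D|=K$. Since $\rho_t\le t^{-2/3}$, the suprema of $|E_t|$ near the two fronts are $K(1\pm\lambda c)/(\kappa t^{1/3})+O(t^{-2/3})$. Lemma~\ref{lem:bulk} covers the remaining $v$, and Eq.~(\ref{dK}) follows.

\medskip\noindent
\emph{Wasserstein distance.} The function $E_t$ vanishes outside $[-1,1]$, and $\rho_t(v)\le t^{-1}|v-c|^{-1/2}$. So the region of Lemma~\ref{lem:bulk} and the error term of Lemma~\ref{lem:front} contribute $O(1/t)$ to $d_W$.

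In the main term we substitute $y=t^{2/3}z(v)$. Then $dv=t^{-2/3}(\kappa+O(t^{-2/3}|y|))\,dy$, and $y$ runs over $[-B_1t^{2/3},B_2t^{2/3}]$ for some constants $B_1,B_2>0$. As $y\mathcal D(y)$ is bounded, the correction to the Jacobian also contributes $O(1/t)$. The mean of $|\cos|$ over a period is $2/\pi$, so Eq.~(\ref{Dasym}) gives
\begin{equation}\nonumber
\int_{-B_1t^{2/3}}^{B_2t^{2/3}}|\mathcal D(y)|\,dy=\frac1{4\pi}\cdot\frac2\pi\cdot\frac23\ln t+O(1)=\frac{\ln t}{3\pi^2}+O(1).
\end{equation}
The two fronts therefore contribute $(1\pm\lambda c)\ln t/(3\pi^2t)+O(1/t)$, where both weights are nonnegative. Their sum is Eq.~(\ref{dW}).

\medskip\noindent
\emph{L\'evy distance.} Let $\varepsilon_t=\kappa\,(\ln t/(4t))^{2/3}$, which is the main term of Eq.~(\ref{dL}). For fixed $\gamma>0$ we have $t^{2/3}z(c+\gamma\varepsilon_t)\sim\gamma(\frac14\ln t)^{2/3}$. By Eqs.~(\ref{Dasym}) and (\ref{front}),
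\begin{equation}\label{ahead}
\Fb_t(c+\gamma\varepsilon_t)=(1+\lambda c)\,t^{-(1+\gamma^{3/2})/3+o(1)}+O(t^{-2/3}).
\end{equation}

For the lower bound we may assume $\lambda\ge0$, because reflecting both laws preserves $d_L$. If $\gamma<1$, the right-hand side of Eq.~(\ref{ahead}) eventually exceeds $\gamma\varepsilon_t$. Since $\Fb(c)=0$, the second inequality in Eq.~(\ref{levy}) fails for $\varepsilon=\gamma\varepsilon_t$ at $v=c+\varepsilon$. Hence $d_L\ge\gamma\varepsilon_t$ for large $t$.

For the upper bound, fix $\gamma>1$ and put $\varepsilon=\gamma^2\varepsilon_t$. We must show that, for large $t$ and all $v$,
\begin{equation}\label{need}
-\int_v^{v+\varepsilon}f-\varepsilon\ \le\ E_t(v)\ \le\ \int_{v-\varepsilon}^vf+\varepsilon .
\end{equation}
Away from the fronts, and near a front whose weight $1\pm\lambda c$ vanishes, we have $E_t=O(t^{-2/3})=o(\varepsilon)$. By reflection, it suffices to treat $|v-c|\le\delta$ with $1+\lambda c>0$. Then $f(v)\ge B(c-v)^{-1/2}$ on $[c-2\delta,c)$ for some $B>0$. There are three cases.
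\begin{enumerate}
\item Let $v\ge c+\gamma\varepsilon_t$. Then $0\le E_t(v)\le\Fb_t(c+\gamma\varepsilon_t)=o(\varepsilon)$ by Eq.~(\ref{ahead}).
\item Let $c-\varepsilon\le v<c+\gamma\varepsilon_t$. The left inequality holds because $\Fb(v+\varepsilon)=0$. The part of $[v-\varepsilon,v]$ below $c$ has length at least $(\gamma^2-\gamma)\varepsilon_t$ and lies within $2\varepsilon$ of $c$. Its mass under $f$ is thus at least a positive multiple of $\sqrt{\varepsilon_t}$. This dominates $E_t(v)=O(t^{-1/3})$.
\item Let $d=c-v\in(\varepsilon,\delta]$. Both integrals in Eq.~(\ref{need}) are at least $B\varepsilon/\sqrt{2d}$. Lemma~\ref{lem:front} gives $E_t(v)=O(1/(td))+o(\varepsilon)$. The integrals dominate $1/(td)$, because $t\varepsilon\sqrt d\ge t\varepsilon^{3/2}\to\infty$.
\end{enumerate}
Thus $d_L\le\gamma^2\varepsilon_t$ for large $t$. Letting $\gamma\to1$ in the two bounds gives Eq.~(\ref{dL}).

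\medskip\noindent
\emph{Mixtures.} For a finite mixture of localized states, the law of $X_t$ is a convex combination of fixed translates of the laws treated above. Lemma~\ref{lem:front} allows bounded shifts of $a$, its main term is affine in $\lambda$, and $z$ does not depend on the state. Lemma~\ref{lem:bulk} also allows such shifts, because $\Fb$ is Lipschitz away from the fronts and Lemma~\ref{lem:front} gives the bound $O(1/t)$ near $\pm c\pm\delta$. So both lemmas and Eq.~(\ref{konno}) hold with the averaged $\lambda$. The arguments of this section use nothing else about the initial state, which completes the proof of Result~\ref{res:rates}.

\end{document}
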